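\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\smallskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Quasi-diffusion in the $\mathrm H^{2|2}$ Sigma Model\\
by Comparison with a Directed Polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Disertori,
Spencer and Zirnbauer that the $\mathrm H^{2|2}$ sigma model has bounded
fluctuations and a quasi-diffusive phase at low temperature in three or
more dimensions. By integrating out one site at a time, we bound the
moments of the field by those of a directed polymer with independent
weights. The law of the polymer path is at our disposal, and we choose
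one under which two paths seldom meet. The argument uses no
supersymmetry and no induction on length scales. It also extends the
range of moments from $m\le\beta^{1/8}$ to $m\le\mathrm{const}\,\beta$.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The $\mathrm H^{2|2}$ model was proposed by Zirnbauer \cite{Z} as a
tractable relative of the supersymmetric sigma models that describe
disordered conductors. It has an Anderson-type transition in dimension
$d\ge3$. Localization at high temperature was proved by Disertori and
Spencer \cite{DS}, and the existence of a quasi-diffusive phase at low
temperature by Disertori, Spencer and Zirnbauer \cite{DSZ}.

The proof in \cite{DSZ} combines Ward identities, conditional bounds on
Green's functions in diamond-shaped regions, and a multiscale induction
which removes the conditions. The later low temperature results for the
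3D nearest neighbor model that we know of either quote this analysis or
adapt it \cite{ST,DST,DMR}. Here we replace it by one explicit change of
variables, a convexity argument, and an estimate on the intersections of
two lattice paths.

\subsection{The probability measure}

We work with the horospherical field $t$, in terms of which the main
results of \cite{DSZ} are stated. Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$
with $d\ge3$, and let $\beta,\varepsilon>0$. A bond $(ij)$ is a pair of
nearest neighbors, and $[\,;\,]$ is the scalar product of
$\ell^2(\Lambda)$. For $t\in\mathbb R^\Lambda$ define the positive matrix
$D=D_{\beta,\varepsilon}(t)$ by
\begin{equation}\label{eq:D}
 [v;Dv]=\beta\sum_{(ij)}e^{t_i+t_j}(v_i-v_j)^2
 +\varepsilon\sum_{j}e^{t_j}v_j^2 .
\end{equation}
We write $\langle\,\cdot\,\rangle$ for the integral with respect to
\begin{equation}\label{eq:measure}
 e^{-\beta\sum_{(ij)}(\cosh(t_i-t_j)-1)-\varepsilon\sum_j(\cosh t_j-1)}
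 \,\sqrt{\mathrm{Det}\,D}\;\prod_{j}\frac{e^{-t_j}dt_j}{\sqrt{2\pi}}\;.
\end{equation}
This is a probability measure, as will follow from Lemma \ref{lem:site}.

\subsection{Main result}

\begin{theorem}\label{thm:1}
For each $d\ge3$ there is a constant $\bar\beta$ such that, for
$\beta\ge\bar\beta$, all $\Lambda$, all $\varepsilon>0$ and all
$x,y\in\Lambda$,
\begin{equation}
 \langle\cosh^m(t_x-t_y)\rangle\le2
 \qquad\text{whenever } m\le\beta/\bar\beta .
\end{equation}
\end{theorem}
For $\beta\ge\bar\beta^{8/7}$ this covers all $m\le\beta^{1/8}$, which is
Theorem 1 of \cite{DSZ}. The two companion theorems of that paper come at
little extra cost. The first controls the field itself.

\begin{theorem}\label{thm:2}
If $\beta\ge\bar\beta$ and $\varepsilon|\Lambda|\ge125$, then
$\langle\cosh^p t_x\rangle\le5/2$ for all $x\in\Lambda$ and $p\le10$.
\end{theorem}
In \cite{DSZ} the hypothesis is $\varepsilon|\Lambda|\ge L^\alpha$ with
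$\alpha\ge1/\ln\beta$, and the proof (Section 13 there) uses it with an
additional constant factor larger than $125$. Some such factor is
necessary; see the remark in Section \ref{sec:thm2}.

The second concerns the two-point function
$C_{xy}=\langle e^{t_x+t_y}D^{-1}(x,y)\rangle$. Let
$G_0=(-\beta\Delta+\varepsilon)^{-1}$, where $\Delta$ is the Laplacian on
$\Lambda$.

\begin{theorem}\label{thm:3}
If $\beta\ge\bar\beta$ and $\varepsilon|\Lambda|\ge125$, then for every
$f:\Lambda\to[0,\infty)$
\begin{equation}
 \tfrac25\,[f;G_0f]\;\le\;[f;Cf]\;\le\;\tfrac52(2\pi d+1)\,[f;G_0f].
\end{equation}
\end{theorem}
Theorem 3 of \cite{DSZ} has $\varepsilon/2$ in place of $\varepsilon$ on
the right, and a function $\tilde f$ with $0\le\tilde f\le f$ in place of
$f$ on the left. It therefore follows from Theorem \ref{thm:3}.

\paragraph{Remark.} The induction in \cite{DSZ} is carried by estimates
on products over disjoint diamonds (Theorem 4 there). We do not need
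those estimates and do not reprove them.

\subsection{Reinforced walks, polymers and unpredictable paths}

Sabot and Tarr\`es \cite{ST} identified the law of $t$ as the random
environment of the vertex-reinforced jump process. Two of our tools come
from the study of that process. Lemma \ref{lem:site} is the one-site
case, written in the variables $t$, of the conditioning property of the
random potential of Sabot, Tarr\`es and Zeng \cite{STZ}; this property
was found in \cite{SZ} and \cite{LW}. Lemma \ref{lem:mono} is
Poudevigne's monotonicity theorem \cite[Theorems 5 and 6]{P}. We prove
both in full. Our proof of Lemma \ref{lem:mono} reduces to two sites, as
Poudevigne's does, but needs no coupling.

Monotonicity has been used for moment bounds before. Disertori, Merkl and
Rolles \cite{DMR} compare the model with a single path and with a
hierarchical model. Berger, Legrand, Poudevigne and Sabot \cite{BLPS}
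treat $e^{t_x}$ as the partition function of a non-directed polymer in a
dependent potential, and bound its moments in $d\ge4$ by comparison with
a stack of slabs. These are the works closest to ours. The step that we
have not found in the literature is Proposition \ref{prop:polymer}, a
comparison with a directed polymer that has independent weights and an
\emph{arbitrary} path law.

The freedom to choose the path law is what lets us reach $d=3$.
Benjamini, Pemantle and Peres \cite{BPP} discovered random oriented paths
in $\mathbb Z^3$ whose number of intersections has exponential tails. Our
Lemma \ref{lem:paths} is a version of their result, with a construction
modeled on that of H\"aggstr\"om and Mossel \cite{HM}. The idea of
joining two distant sites by such paths to prove long range order is due
to Abbe et al.\ \cite{AMMSS} for group synchronization, and was brought
to spin systems on the Nishimori line by Garban and Spencer \cite{GS}.

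\subsection{Outline of the paper}

Section \ref{sec:graph} defines the model on a weighted graph and shows
how to integrate out a site. Section \ref{sec:polymer} contains the
comparison with a polymer, and Section \ref{sec:paths} constructs the
paths. Theorem \ref{thm:1} is proved in Section \ref{sec:thm1}, and
Theorems \ref{thm:2} and \ref{thm:3} in Sections \ref{sec:thm2} and
\ref{sec:thm3}. Appendix \ref{app:IG} verifies the standard facts that we
use about the inverse Gaussian law.

\section{The model on a weighted graph}\label{sec:graph}

\subsection{Homogeneous form of the integral}

Let $V$ be a finite set. By \emph{weights} on $V$ we mean numbers
$W_{ij}=W_{ji}\ge0$, $i\ne j$, such that the pairs with $W_{ij}>0$ form a
connected graph on $V$. Throughout we write $u_i=e^{t_i}$. Let $T_W(t)$
be the determinant of the Laplacian with conductances $W_{ij}u_iu_j$,
after the row and column of one site have been deleted. By the matrix
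tree theorem it does not matter which site. Set
\begin{equation}
 \rho_W(t)=\exp\Big(-\sum_{\{i,j\}}W_{ij}(\cosh(t_i-t_j)-1)\Big)\,
 T_W(t)^{1/2}\prod_{i\in V}u_i^{-1}.
\end{equation}
As a function of $u$, this is homogeneous of degree $-1$. For a function
$F\ge0$ of $u\in(0,\infty)^V$ that is homogeneous of degree $1$, and a
site $o\in V$, define
\begin{equation}\label{eq:I}
 I_W(F)=\int_{\{t_o=0\}}F\,\rho_W\prod_{i\ne o}\frac{dt_i}{\sqrt{2\pi}}\;.
\end{equation}
\emph{This does not depend on $o$.} Indeed, $F\rho_W$ is unchanged when a
constant is added to $t$, and the map $t_i\mapsto t_i-t_{o'}$ from
$\{t_o=0\}$ to $\{t_{o'}=0\}$ preserves Lebesgue measure. If $V$ is a
single site, then $T_W=1$ and $I_W(F)=F(1)$.

The model pinned at $o$ is
$\langle f\rangle_{W,o}=I_W\big(u_o\,f(u/u_o)\big)$. In particular,
\eqref{eq:measure} is the model on $\Lambda\cup\{*\}$ pinned at an extra
site $*$, with weight $\beta$ on each bond and $W_{j*}=\varepsilon$ for
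all $j\in\Lambda$.

\subsection{Integrating out one site}

For $w>0$ and $n\in\mathbb Z$, the inverse Gaussian density and its
moments are
\begin{equation}
 g_w(a)=\sqrt{\frac{w}{2\pi a^3}}\;e^{-w(a-1)^2/(2a)}\quad(a>0),\qquad
 M_n(w)=\int_0^\infty a^ng_w(a)\,da .
\end{equation}
The following facts are proved in Appendix \ref{app:IG}.

\begin{lemma}\label{lem:IG}
(i) $M_0(w)=M_1(w)=1$, and $M_n(w)\le e^{n(n-1)/w}$ for all
$n\in\mathbb Z$.

(ii) If $\Phi\ge0$ is convex on $(0,\infty)$, then $\int\Phi\,g_w\,da$ is
nonincreasing in $w$.
\end{lemma}

\begin{lemma}\label{lem:site}
Let $|V|\ge2$ and $v\in V$. Put $w=\sum_jW_{vj}$ and $p_j=W_{vj}/w$. For
$a>0$ define weights on $V\setminus\{v\}$ by
$W^a_{ij}=W_{ij}+a\,w\,p_ip_j$, and let $F^a$ be obtained from $F$ by the
substitution $u_v=a\sum_jp_ju_j$. Then
\begin{equation}\label{eq:site}
 I_W(F)=\int_0^\infty I_{W^a}(F^a)\,g_w(a)\,da .
\end{equation}
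\end{lemma}
\paragraph{Proof.}
Take $o\ne v$ in \eqref{eq:I}. Put $P=\sum_jp_ju_j$ and change variables
from $t_v$ to $a=u_v/P$, so that $dt_v=da/a$.

The diagonal entry of the Laplacian at $v$ is $wu_vP$. The Schur
complement of this entry is the Laplacian on $V\setminus\{v\}$ with
conductances
\[
 W_{ij}u_iu_j+\frac{(wp_iu_iu_v)(wp_ju_ju_v)}{wu_vP}=W^a_{ij}u_iu_j .
\]
Hence $T_W=wu_vP\,T_{W^a}$, that is,
$T_W^{1/2}u_v^{-1}=(w/a)^{1/2}\,T_{W^a}^{1/2}$. Next, since
$P\sum_jp_j/u_j=\sum_{i,j}p_ip_j\cosh(t_i-t_j)$, we have
\begin{align*}
 \sum_jW_{vj}(\cosh(t_v-t_j)-1)
 &=\frac w2\Big(aP\sum_j\frac{p_j}{u_j}+\frac1a-2\Big)\\
 &=\frac{w(a-1)^2}{2a}+aw\sum_{\{i,j\}}p_ip_j(\cosh(t_i-t_j)-1).
\end{align*}
Together these give $\rho_W\,dt_v/\sqrt{2\pi}=\rho_{W^a}\,g_w(a)\,da$.
\qed

Integrating out all sites other than $o$ gives $I_W(u_o)=1$ for every
$o$. Thus each pinned model is a probability measure, and
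$\langle u_j\rangle_{W,o}=1$ for all $j$.

\subsection{Monotonicity}

\begin{lemma}[Poudevigne]\label{lem:mono}
Let $F\ge0$ be convex and homogeneous of degree $1$. If $W\le W'$ are
weights on $V$, then $I_{W'}(F)\le I_W(F)$.
\end{lemma}
\paragraph{Proof.}
We use induction on $|V|$. For two sites joined by a weight $w$,
\eqref{eq:site} reads $I_W(F)=\int F(a,1)g_w(a)\,da$, and Lemma
\ref{lem:IG}(ii) applies. For $|V|\ge3$ we may assume that $W$ and $W'$
differ on just one pair. Integrate out a site $v$ outside that pair. Then
$w$, $p$ and $F^a$ are the same for $W$ and $W'$, and $W^a\le(W')^a$. The
substitution is linear, so $F^a$ is convex and homogeneous of degree $1$.
Apply the induction hypothesis for each $a$. \qed

\section{Comparison with a directed polymer}\label{sec:polymer}

Let $\mathcal G$ be a connected graph with vertex set $V$, and fix
$y\in V$. Let $\Gamma$ be the set of geodesics (shortest paths) of
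$\mathcal G$ that end at $y$, including the one-point path. Denote the
first site of $\gamma$ by $\gamma^-$. Let $(A_v)_{v\in V}$ be independent
with density $g_\beta$, and put
$A_\gamma=\prod_{v\in\gamma,\,v\ne y}A_v$.

\begin{proposition}\label{prop:polymer}
Let $W$ be weights on $V$ with $W_{ij}\ge\beta$ on every edge of
$\mathcal G$. For all coefficients $c_\gamma\ge0$ and all convex
$\Phi:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:polymer}
 \Big\langle\Phi\Big(\sum_{\gamma\in\Gamma}c_\gamma u_{\gamma^-}\Big)
 \Big\rangle_{W,y}\le\;
 \E\,\Phi\Big(\sum_{\gamma\in\Gamma}c_\gamma A_\gamma\Big).
\end{equation}
\end{proposition}
\paragraph{Proof.}
We use induction on $|V|$; for $V=\{y\}$ there is equality. The left side
is $I_W(F)$ with $F=u_y\Phi(\sum c_\gamma u_{\gamma^-}/u_y)$. This $F$ is
convex, because $(r,s)\mapsto s\,\Phi(r/s)$ is convex for $s>0$.

Let $v$ be a site at maximal distance from $y$. A geodesic to $y$ can
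contain $v$ only as its first site. Hence $\mathcal G-v$ is connected,
and its geodesics to $y$ form the set
$\Gamma'=\{\gamma\in\Gamma:\gamma^-\ne v\}$. Every other member of
$\Gamma$ is of the form $v\gamma$, meaning $v$ followed by some
$\gamma\in\Gamma'$. Set $c_{v\gamma}=0$ if $v\gamma\notin\Gamma$. Choose
a probability vector $p$ on the $\mathcal G$-neighbors of $v$ such that
\begin{equation}\label{eq:p}
 p_j\sum_{\gamma\in\Gamma'}c_{v\gamma}
 =\sum_{\gamma\in\Gamma':\,\gamma^-=j}c_{v\gamma}\qquad\text{for all }j.
\end{equation}
(Any $p$ will do if all $c_{v\gamma}$ vanish.)

Lower the weights at $v$ to $W_{vj}=\beta p_j$ for all $j$. The graph of
positive weights stays connected, and by Lemma \ref{lem:mono} the
integral $I_W(F)$ does not decrease. Now integrate out $v$ by Lemma
\ref{lem:site}, which applies with $w=\beta$. By \eqref{eq:p}, the
substitution $u_v=a\sum_jp_ju_j$ turns
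\[
 \sum_{\gamma\in\Gamma}c_\gamma u_{\gamma^-}\qquad\text{into}\qquad
 \sum_{\gamma\in\Gamma'}(c_\gamma+a\,c_{v\gamma})\,u_{\gamma^-}.
\]
The new weights $W^a$ are at least $\beta$ on the edges of
$\mathcal G-v$. So the induction hypothesis, used for each $a$, bounds
the left side of \eqref{eq:polymer} by
\[
 \int_0^\infty\E\,\Phi\Big(\sum_{\gamma\in\Gamma'}
 (c_\gamma+a\,c_{v\gamma})A_\gamma\Big)\,g_\beta(a)\,da .
\]
This is the right side of \eqref{eq:polymer}, with $a$ in the role of
$A_v$. \qed

\paragraph{Remark.} At later stages of the induction the vector $p$
depends on the variables $a$ drawn earlier. The total weight at $v$ is
always $\beta$, however, so the law of the next variable does not. This
is why no Markov property is required of the coefficients $c_\gamma$.

\section{Paths with few intersections}\label{sec:paths}

A path in $\mathbb Z^3$ is \emph{increasing} if each step raises one
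coordinate by $1$. We write $|\gamma\cap\gamma'|$ for the number of sites
common to two paths.

\begin{lemma}\label{lem:paths}
There is a constant $K\ge1$ with the following property. For every
$n\ge1$ there is a random increasing path $\gamma$ from $(0,0,0)$ to
$(n,n,n)$ such that, for each fixed path $\gamma'$ in the support of its
law,
\begin{equation}\label{eq:paths}
 \E\,e^{\lambda|\gamma\cap\gamma'|}\le e^{K\lambda}
 \qquad(0\le\lambda\le1/K).
\end{equation}
\end{lemma}
\paragraph{Proof.}
To each dyadic interval $J=[i2^j,(i+1)2^j)$, with integers $i,j\ge0$,
attach an independent vector $U_J$, uniform in $[-1,1]^2$. For integers
$k\ge0$ put
\[
 \varphi(k)=\frac15\sum_J|J|^{-1/3}\,\big|J\cap[0,k)\big|\;U_J
 \;\in\mathbb R^2 .
\]
Then $\varphi(0)=0$ and
$|\varphi(k+1)-\varphi(k)|_\infty\le\frac15\sum_{j\ge0}2^{-j/3}<1$.

Let $\mathcal F_k$ be generated by the $U_J$ for which $J$ meets $[0,k)$,
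so that $\varphi(k)$ is $\mathcal F_k$-measurable. For $r\ge1$ the
interval $[k,k+r)$ contains a dyadic interval $J$ with $|J|\ge r/4$.
Given all the variables except this $U_J$, the point $\varphi(k+r)$ is
uniform in a square of side $\frac25|J|^{2/3}$. Hence for every square
$Q$ of side $5$,
\begin{equation}\label{eq:unpred}
 \Prob\big(\varphi(k+r)\in Q\mid\mathcal F_k\big)
 \le\mathrm{const}\;r^{-4/3}.
\end{equation}

For $0\le k\le n$ let $l_k=\min(k,n-k)$ and
$z_k=(k,k,k)+(0,\lfloor\varphi(l_k)\rfloor)$, with integer parts taken in
each coordinate. Then $z_0=(0,0,0)$, $z_n=(n,n,n)$ and
$z_{k+1}-z_k\in\{1\}\times\{0,1,2\}^2$. The path $\gamma$ goes from $z_k$
to $z_{k+1}$ by raising the second coordinate, then the third, and then
the first. It has at most $5$ sites with first coordinate $k$, all in
$z_k+\{0\}\times\{0,1,2\}^2$.

Fix $\gamma'$, built in the same way from a function $\varphi'$. Let
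$E_l$ be the event
$|\lfloor\varphi(l)\rfloor-\lfloor\varphi'(l)\rfloor|_\infty\le2$, which
confines $\varphi(l)$ to a given square of side $5$. The two paths can
share a site with first coordinate $k$ only if $E_{l_k}$ occurs. Thus
$|\gamma\cap\gamma'|\le10\,Y$, where $Y=\sum_{l\ge0}1_{E_l}$. Since
$4/3>1$, \eqref{eq:unpred} gives
$\sum_{l\ge k}\Prob(E_l\mid\mathcal F_k)\le\kappa$ for all $k$, with an
absolute constant $\kappa\ge1$. Summing over the last index first, as in
Khas'minskii's lemma, we get
\[
 \E\,Y^q\le q!\sum_{i_1\le\dots\le i_q}
 \Prob(E_{i_1}\cap\dots\cap E_{i_q})\le q!\,\kappa^q .
\]
So $\E\,e^{10\lambda Y}\le(1-10\kappa\lambda)^{-1}\le e^{20\kappa\lambda}$
when $20\kappa\lambda\le1$. Take $K=20\kappa$. \qed

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

\subsection{Moments of the pinned field}

For weights $W$ on $\Lambda$ and $m\in\mathbb Z$ define
\[
 N_m(x,y)=I_W(u_x^mu_y^{1-m})=\langle u_x^m\rangle_{W,y}.
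\]

\begin{proposition}\label{prop:moments}
There is a constant $C_0=C_0(d)$ such that, for all weights $W$ on
$\Lambda$ that are at least $\beta$ on every bond, and all
$x,y\in\Lambda$,
\begin{equation}\label{eq:moments}
 N_m(x,y)\le e^{C_0m^2/\beta}\qquad\text{for integers }1\le m\le\beta/C_0 .
\end{equation}
\end{proposition}
\paragraph{Proof.}
We apply Proposition \ref{prop:polymer} to the nearest neighbor graph of
$\Lambda$, with $\Phi(s)=s^m$. Call $(x,y)$ \emph{elementary} if it is a
bond, or if $y-x=n(\pm e_1\pm e_2\pm e_3)$, where $1\le n\le L/2$ and
$e_1,e_2,e_3$ are any three distinct coordinate vectors.

For a bond, the one-step path gives
$N_m(x,y)\le M_m(\beta)\le e^{m^2/\beta}$. In the other case the paths of
Lemma \ref{lem:paths}, placed in the cube with opposite corners $x$ and
$y$, are geodesics of $\Lambda$. Let $c$ be their law. Let
$\gamma_1,\dots,\gamma_m$ be independent with this law, and let $n_v$ be
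the number of them that visit $v$. By \eqref{eq:polymer} and Lemma
\ref{lem:IG}(i),
\[
 N_m(x,y)\le\E\Big(\sum_\gamma c_\gamma A_\gamma\Big)^m
 =\E\prod_{v\ne y}M_{n_v}(\beta)
 \le\E\exp\Big(\frac2\beta\sum_{i<j}|\gamma_i\cap\gamma_j|\Big).
\]
Suppose $m\le\beta/(2K)$, and average over
$\gamma_m,\gamma_{m-1},\dots,\gamma_2$ in this order. By H\"older's
inequality and \eqref{eq:paths} with $\lambda=2(j-1)/\beta$, the average
of $\exp(\frac2\beta\sum_{i=1}^{j-1}|\gamma_i\cap\gamma_j|)$ over
$\gamma_j$ is at most $e^{2K(j-1)/\beta}$. Hence
$N_m(x,y)\le e^{Km^2/\beta}$. So \eqref{eq:moments} holds for elementary
pairs, with the constant $2K$.

Any two sites are joined by a chain of at most $3d$ elementary pairs.
Indeed, we may change one coordinate at a time, using
$2ne_1=n(e_1+e_2+e_3)+n(e_1-e_2-e_3)$ and one more bond if the
displacement is odd. The Cauchy--Schwarz inequality for $I_W$ gives
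\[
 N_m(x,y)^2\le N_{2m}(x,z)\,N_{2m-1}(z,y).
\]
Thus if \eqref{eq:moments} holds for $(x,z)$ and $(z,y)$ with some
constant, it holds for $(x,y)$ with four times that constant. We may take
$C_0=4^{3d}\cdot2K$. \qed

\subsection{Integrating out the site $*$}

Let $W$ now be the weights on $\Lambda\cup\{*\}$ that give
\eqref{eq:measure}. We apply Lemma \ref{lem:site} with $v=*$. The total
weight is $h=\varepsilon|\Lambda|$, and the substitution is
$u_*=a\bar u$ with $\bar u=|\Lambda|^{-1}\sum_ju_j$. For every $a$ the
weights $W^a$ satisfy the hypothesis of Proposition \ref{prop:moments}.
For an integer $m\ge1$ we find
\[
 \langle e^{m(t_x-t_y)}\rangle=I_W(u_*u_x^mu_y^{-m})
 =\int_0^\infty\langle\bar u\,u_x^m\rangle_{W^a,y}\;a\,g_h(a)\,da .
\]
By H\"older's inequality,
$\langle\bar u\,u_x^m\rangle_{W^a,y}\le\max_j\langle u_j^{m+1}\rangle_{W^a,y}$.
Also $\int a\,g_h\,da=1$, whatever the value of $\varepsilon$. Put
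$C_1=4C_0$. Using \eqref{eq:moments} and exchanging $x$ and $y$ for
negative exponents, we obtain
\begin{equation}\label{eq:subgauss}
 \langle e^{k(t_x-t_y)}\rangle\le e^{C_1k^2/\beta}
 \qquad\text{for integers }|k|\le\beta/C_1 .
\end{equation}

Let $1\le m\le\beta/(4C_1)$ be an integer. Let $S$ be a sum of $m$
independent uniform signs, so that $\cosh^m\tau=\E\,e^{S\tau}$, and let
$\xi$ be a standard Gaussian variable. By \eqref{eq:subgauss} and
$\cosh\tau\le e^{\tau^2/2}$,
\[
 \langle\cosh^m(t_x-t_y)\rangle\le\E\,e^{C_1S^2/\beta}
 =\E\cosh^m\!\big(\xi\sqrt{2C_1/\beta}\,\big)
 \le(1-2C_1m/\beta)^{-1/2}\le\sqrt2 .
\]
We fix $\bar\beta=1000\,C_1$, which leaves room for Theorem \ref{thm:2}.
If $\beta\ge\bar\beta$, every real $m\le\beta/\bar\beta$ lies below an
integer in the above range. This proves Theorem \ref{thm:1}. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

Let $k$ be an integer with $|k|\le10$. The same application of Lemma
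\ref{lem:site} gives
\begin{equation}\label{eq:field}
 \langle e^{kt_x}\rangle=I_W(u_x^ku_*^{1-k})
 =\int_0^\infty I_{W^a}(u_x^k\,\bar u^{1-k})\;a^{1-k}g_h(a)\,da .
\end{equation}
The function $s\mapsto s^{1-k}$ is convex, so
$I_{W^a}(u_x^k\bar u^{1-k})\le\max_jN_k(x,j)$, computed with the weights
$W^a$. Since $N_k(x,j)=N_{1-k}(j,x)$, Proposition \ref{prop:moments}
bounds this by $e^{121C_0/\beta}$ for either sign of $k$. By Lemma
\ref{lem:IG}(i), $M_{1-k}(h)\le e^{110/h}$. For $h\ge125$ and
$\beta\ge\bar\beta=4000\,C_0$ we conclude that
\begin{equation}\label{eq:ten}
 \langle e^{kt_x}\rangle\le e^{110/125+121/4000}<5/2\qquad(|k|\le10).
\end{equation}
The theorem follows, because $\cosh^pt\le\cosh^{10}t\le\cosh10t$. \qed

\paragraph{Remark.} For $k=-10$, \eqref{eq:field} and Jensen's inequality
give $\langle e^{-10t_x}\rangle\ge M_{11}(h)$, and
$M_{11}(h)\ge19!!\,h^{-10}$ by \eqref{eq:rec}. Hence
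$\langle\cosh^{10}t_x\rangle\ge19!!\,(2h)^{-10}$. The conclusion of
Theorem \ref{thm:2} therefore fails for every $\beta$ when
$\varepsilon|\Lambda|\le3$.

\section{Proof of Theorem \ref{thm:3}}\label{sec:thm3}

By \eqref{eq:ten} and H\"older's inequality, a product of at most four
factors $u_j^{\pm1}$ has expectation at most $5/2$. Both bounds start
from
\begin{equation}\label{eq:var}
 [f;Cf]=\big\langle[uf;D^{-1}uf]\big\rangle
 =\Big\langle\sup_v\big(2[uf;v]-[v;Dv]\big)\Big\rangle .
\end{equation}

\subsection{Upper bound}

The first step is the one taken in \cite[Section 14]{DSZ}, where it is
credited to Varadhan. With $\chi=G_0(uf)$ we have
$[uf;v]=\beta\sum_{(ij)}(\chi_i-\chi_j)(v_i-v_j)+\varepsilon\sum_j\chi_jv_j$.
Maximizing each term of \eqref{eq:var} separately gives
\[
 [f;Cf]\le\Big\langle\beta\sum_{(ij)}\frac{(\chi_i-\chi_j)^2}{u_iu_j}
 +\varepsilon\sum_j\frac{\chi_j^2}{u_j}\Big\rangle .
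\]
Write $G_0(j,k)=G_0(j-k)$. For each coordinate vector $e$, let $H_e$ be a
convolution operator whose kernel satisfies
$H_e(x)\ge|G_0(x)-G_0(x-e)|$. Expanding the squares and using $f\ge0$, we
get
\[
 [f;Cf]\le\tfrac52\Big(\beta\sum_e\|H_ef\|^2+\varepsilon\|G_0f\|^2\Big).
\]
Since $\varepsilon G_0^2\le G_0$, it suffices to choose $H_e$ with
$\beta\|H_ef\|^2\le2\pi[f;G_0f]$.

Let $X_s$ be the walk on $\Lambda$ with generator $\Delta$, started at
$0$, so that
$G_0(x)=\beta^{-1}\int_0^\infty e^{-s\varepsilon/\beta}\,\Prob(X_s=x)\,ds$.
The number $\nu$ of its jumps by $+e$ up to time $s$ is Poisson with mean
$s$. Hence $s\,\Prob(X_s=x-e)=\E[\nu;X_s=x]$, and
\[
 |\Prob(X_s=x)-\Prob(X_s=x-e)|\le\E\Big[\frac{|\nu-s|}s;X_s=x\Big]
 \le\frac1{2\sqrt s}\,\E\Big[1+\frac{(\nu-s)^2}s;X_s=x\Big].
\]
Call the last expression $q_s(x)$, and take
$H_e=\beta^{-1}\int_0^\infty e^{-s\varepsilon/\beta}q_s\,ds$. At momentum
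$\theta$, let $\omega$ be the symbol of $-\Delta$ and let
$z=e^{i\theta\cdot e}$, so that $|z-1|^2\le\omega$. The Poisson
generating function gives
\[
 |\hat q_s(\theta)|=\frac{|1+z+s(z-1)^2|}{2\sqrt s}\,e^{-s\omega}
 \le\frac{2+s\omega}{2\sqrt s}\,e^{-s\omega}\le\frac{e^{-s\omega/2}}{\sqrt s}\;.
\]
Integrating over $s$ yields
$\beta|\hat H_e(\theta)|^2\le2\pi/(\beta\omega+\varepsilon)$, as
required. \qed

\subsection{Lower bound}

Take the nonrandom vector $v=\frac25G_0f$ in \eqref{eq:var}. We have
$\langle u_j\rangle=1$, and
$\langle[v;Dv]\rangle\le\frac52[v;G_0^{-1}v]$ by \eqref{eq:D}. Therefore
\[
 [f;Cf]\ge\tfrac45[f;G_0f]-\tfrac25[f;G_0f]=\tfrac25[f;G_0f].
\]
This completes the proof of Theorem \ref{thm:3}. \qed

\appendix
\section{The inverse Gaussian law}\label{app:IG}

\paragraph{Proof of Lemma \ref{lem:IG}.}
(i) Substituting $a=e^s$ and symmetrizing in $s$, we have
\[
 M_n=\sqrt{\frac w{2\pi}}\int_{\mathbb R}
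 \cosh\big((n-\tfrac12)s\big)\,e^{-2w\sinh^2(s/2)}\,ds .
\]
So $M_n=M_{1-n}$, and $M_{n-1}\le M_n$ for $n\ge1$. The further
substitution $r=2\sinh(s/2)$ shows that $M_0=M_1=1$. From
$\int(a^{n+1}g_w)'\,da=0$ we obtain
\begin{equation}\label{eq:rec}
 M_{n+1}=M_{n-1}+\frac{2n-1}w\,M_n .
\end{equation}
Thus $M_{n+1}\le e^{2n/w}M_n$ for $n\ge1$, which gives
$M_n\le e^{n(n-1)/w}$ for $n\ge1$. Both sides are invariant under
$n\mapsto1-n$, so the bound holds for all $n$.

(ii) Let $w<w'$. The set on which $g_{w'}\ge g_w$ is an interval
$[1/b,b]$ with $b>1$. Let $\ell$ be the affine function that agrees with
$\Phi$ at $1/b$ and $b$. By convexity, $\Phi\le\ell$ on this interval and
$\Phi\ge\ell$ off it. Hence
$(\Phi-\ell)\,g_{w'}\le(\Phi-\ell)\,g_w$ everywhere. Now integrate, and
note that $\int\ell\,g_w\,da=\int\ell\,g_{w'}\,da=\ell(1)$ by (i). \qed

\end{document}
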